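# Singular integral operators with piecewise continuous coefficients on arbitrary Banach function spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a Fredholm criterion for singular integral operators with piecewise continuous coefficients on every Banach function space, over a rectifiable Jordan curve, on which the Cauchy singular integral is bounded. No reflexivity, separability or rearrangement invariance is assumed. For general spaces only necessary conditions were known, and only in the reflexive case. The local spectra are determined by the spectral radii of two weighted shifts. The main tool is the random-sign argument that Curbera, Okada and Ricker used to show that the finite Hilbert transform cannot be extended.

## 1. Introduction

### The problem

Let $\Gamma$ be a rectifiable Jordan curve, oriented counterclockwise, with interior $D_+\ni0$ and exterior $D_-\ni\infty$. Put
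$$Sf(z)=\frac1{\pi i}\,\mathrm{p.v.}\!\int_\Gamma\frac{f(\tau)}{\tau-z}\,d\tau,\qquad P=\tfrac12(I+S),\qquad Q=\tfrac12(I-S).$$
A *Banach function space* is a Banach ideal space $X$ of measurable functions on $\Gamma$ that has the Fatou property and satisfies $L^\infty\subset X\subset L^1$ [BS]. Call $X$ **admissible** if $S$ is bounded on $X$. This notion includes weighted spaces. It forces $\Gamma$ to be a Carleson curve, meaning that $|\Gamma\cap B(z,r)|\le Cr$ [K03].

Let $PC$ be the algebra of functions $a\in L^\infty$ that have one-sided limits $a(t\pm0)$ at every point. The problem is to decide when $aP+Q$ is Fredholm on $X$, and then to do the same for the algebra generated by such operators. Equivalently to $aP+Q$, one can study the Toeplitz operator $T(a)f=P(af)$ on $PX$.

### Previous results

* **Weighted $L^p$.** Here the problem is solved. A jump contributes to the essential spectrum a circular arc for nice curves and weights (Widom [Wi], Gohberg–Krupnik [GK68]). It contributes a horn for Muckenhoupt weights (Spitkovsky [Sp]), and a "leaf" for general Carleson curves (Böttcher and Yu. Karlovich [BK]).
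* **Rearrangement invariant (r.i.) spaces.** Sufficient conditions go back to [GK68]. For reflexive weighted r.i. spaces, A. Karlovich [K98, K02] proved necessary conditions and, separately, sufficient ones. They coincide under extra hypotheses on the space, the curve and the weight.
* **Variable Lebesgue spaces.** Criteria are known for log-Hölder exponents and for weights with finitely many singular points [KS, K10].
* **Morrey spaces.** Fredholm conditions for special weights are given in [Sa].
* **General admissible spaces.** The best result I know is [K03]. It gives necessary conditions when $X$ is reflexive.

### Results

Throughout, $X$ is admissible. Fix $t\in\Gamma$, and for $k\ge0$ put
$$r_k=2^{-k}\max_{\tau\in\Gamma}|\tau-t|,\qquad \Gamma_k=\{\tau\in\Gamma:r_{k+1}<|\tau-t|\le r_k\},\qquad\chi_k=\chi_{\Gamma_k}.$$
Fix a continuous branch of $\arg(\tau-t)$ on $\Gamma\setminus\{t\}$, and let $\theta_k$ be any of its values on $\Gamma_k$. For a sequence $x=(x_k)_{k\ge0}$ write $Jx=\sum x_k\chi_k$. Let $E$ be the Banach lattice of sequences with $\|x\|_E=\|Jx\|_X<\infty$.

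For $y\in\mathbb R$ define weighted shifts by $(U_yx)_0=0$ and
$$(U_yx)_{k+1}=e^{-y(\theta_{k+1}-\theta_k)}x_k,\qquad (V_yx)_k=e^{y(\theta_{k+1}-\theta_k)}x_{k+1}.$$
We will show that they are bounded on $E$. With $\rho$ denoting the spectral radius on $E$, put
$$\alpha_t(y)=-\log_2\rho(U_y),\qquad\beta_t(y)=\log_2\rho(V_y).$$
These functions determine three sets:
$$\begin{aligned}
N_t&=\{\gamma\in\mathbb C:\ 0<\operatorname{Re}\gamma+\alpha_t(\operatorname{Im}\gamma),\ \ \operatorname{Re}\gamma+\beta_t(\operatorname{Im}\gamma)<1\},\\
\Sigma_t&=\{e^{2\pi(y+i\xi)}:\ y\in\mathbb R,\ \alpha_t(y)\le\xi\le\beta_t(y)\},\\
\mathcal L_t&=\{0,1\}\cup\{\zeta/(\zeta-1):\ \zeta\in\Sigma_t\}.
\end{aligned}$$
We call $\mathcal L_t$ the *leaf* at $t$. For $L^p$ on a smooth curve, $\alpha_t=\beta_t=1/p$ and the leaf is the classical circular arc.

**Theorem A.** *For $a\in PC$ the following are equivalent:*

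1. *$aP+Q$ is Fredholm on $X$.*
2. *$aP+Q$ is semi-Fredholm on $X$.*
3. *$(1-\mu)a(t-0)+\mu a(t+0)\ne0$ for all $t\in\Gamma$ and $\mu\in\mathcal L_t$.*

*Suppose they hold. For each $t$ there is a unique $\gamma_t\in N_t$ with $a(t+0)=e^{2\pi i\gamma_t}a(t-0)$. Let $a^\#$ be the closed curve obtained from $a$ by filling each jump with the path $e^{2\pi i\gamma_ts}a(t-0)$, $0\le s\le1$. Then*
$$\operatorname{ind}(aP+Q)=-\operatorname{wind}a^\#,$$
*and the kernel or the cokernel of $aP+Q$ is trivial.*

**Theorem B.** *Let $\mathfrak A$ be the closed algebra of operators on $X^N$ generated by $S$ and the $N\times N$ matrix functions $a$ with entries in $PC$. For $t\in\Gamma$ and $\mu\in\mathcal L_t$, write $a^\pm=a(t\pm0)$ and put*
$$\sigma_{t,\mu}(S)=\begin{pmatrix}I&0\\0&-I\end{pmatrix},\qquad
\sigma_{t,\mu}(a)=\begin{pmatrix}\mu a^++(1-\mu)a^-&\sqrt{\mu(1-\mu)}\,(a^+-a^-)\\ \sqrt{\mu(1-\mu)}\,(a^+-a^-)&(1-\mu)a^++\mu a^-\end{pmatrix}.$$
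*Each $\sigma_{t,\mu}$ extends to a continuous homomorphism $\mathfrak A\to\mathbb C^{2N\times2N}$. An operator $A\in\mathfrak A$ is Fredholm if and only if every $\sigma_{t,\mu}(A)$ is invertible.*

Both theorems rest on the next one, which replaces the theory of Muckenhoupt weights. Let $\varphi_\gamma(\tau)=|(\tau-t)^\gamma|$, and let $X(\varphi)$ be the space with norm $\|f\varphi\|_X$. Let $\mathcal D$ be the set of bounded functions that vanish near $t$.

**Theorem C.** *The shifts $U_y,V_y$ are bounded on $E$. The functions $\alpha_t\le\beta_t$ are finite, $\alpha_t$ is concave, $\beta_t$ is convex, and $0\in N_t$. For $\gamma\in\mathbb C$ the following are equivalent:*

* (a) *$\|\varphi_\gamma S(f/\varphi_\gamma)\|_X\le C\|f\|_X$ for all $f\in\mathcal D$.*
* (b) *$\gamma\in N_t$.*
* (c) *$X(\varphi_\gamma)$ is an admissible Banach function space.*

Section 7 computes the leaves in concrete cases. For every admissible r.i. space over a piecewise smooth curve they are given by the Boyd indices. For variable Lebesgue spaces we allow all admissible weights and some discontinuous exponents. We also show that norms of characteristic functions of arcs do not determine the leaf in general.

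### The method and its sources

In [COR1, Theorem 5.2], Curbera, Okada and Ricker bound $\sup_{|\theta|=1}\|T(\theta f)\|_2$ from below, where $T$ is the finite Hilbert transform. They cut $f$ into disjoint pieces and average over random signs, which removes the cancellation between the pieces. See [COR2] for the extension of their result to r.i. spaces.

We apply this idea to $\varphi_\gamma S\varphi_\gamma^{-1}$, with the sets $\Gamma_k$ as the pieces. It bounds the square function of all the powers of a shift. Applying that bound twice gives a strict inequality for the spectral radius.

Square functions have been used to extract necessary conditions for boundedness in lattices by Rutsky [Ru] and Nieraeth [Ni]. For r.i. spaces, the lattice $E$ is familiar from Kalton [Ka]. The model symbols and the localization scheme are classical [BK].

## 2. Preliminaries

Write $\langle f,g\rangle=\int_\Gamma fg\,d\tau$, and put
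$$L^1_+=\{f\in L^1:\langle f,\tau^j\rangle=0\ \ \forall j\ge0\},\qquad L^1_-=\{f\in L^1:\langle f,\tau^j\rangle=0\ \ \forall j<0\}.$$
Let $X_\pm=X\cap L^1_\pm$. Let $\mathcal A_\pm$ be the algebra of functions continuous on $\overline{D_\pm}$ and analytic in $D_\pm$. We use the following standard facts [BS, BK].

* $S$ is bounded on $L^p$ for $1<p<\infty$ and has weak type $(1,1)$ (David [Da]). Also $\langle Sf,g\rangle=-\langle f,Sg\rangle$ for $f,g\in L^2$.
* If $f\in L^1_\pm$, then $Sf=\pm f$ (Plemelj–Privalov). A nonzero $f\in L^1_+$ is nonzero a.e. (Lusin–Privalov).
* Laurent polynomials are dense in $C(\Gamma)$, and polynomials in $z^{\pm1}$ are dense in $\mathcal A_\pm$ (Walsh). Hence $L^1_+\cap L^1_-=\{0\}$ and $\mathcal A_\pm L^1_\pm\subset L^1_\pm$.
* The associate space $X'$ is a Banach function space, and $X''=X$. If $f_n\to f$ in measure, then $\|f\|_X\le\liminf\|f_n\|_X$.

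**Lemma 1.** *The space $X'$ is admissible, and $\langle Sf,g\rangle=-\langle f,Sg\rangle$ for $f\in X$, $g\in X'$. The operators $P,Q$ are complementary projections onto $X_+,X_-$. Moreover $X_\pm X'_\pm\subset L^1_\pm$, and $cS-Sc$ is compact on $X$ for $c\in C(\Gamma)$.*

*Proof.* We adapt [COR1, Proposition 3.1]. The identity holds for bounded $f,g$. Hence $\|Sg\|_{X'}\le\|S\|\|g\|_{X'}$ for bounded $g$. Truncation and the weak type estimate extend this bound to all $g\in X'$.

Let $f\in X$, $g\in X'$ and $f_n=f\chi_{\{|f|\le n\}}$. Suppose the identity is known for all the pairs $(f_n,g\chi_A)$ with $A$ measurable. By dominated convergence,
$$\int_AgSf_n\,d\tau=-\langle f_n,S(g\chi_A)\rangle\longrightarrow-\langle f,S(g\chi_A)\rangle .$$
By the Vitali–Hahn–Saks theorem, $(gSf_n)$ is uniformly integrable. It converges to $gSf$ in measure, hence in $L^1$. So the identity holds for $(f,g)$. Apply this first with $g$ bounded, and then with the roles of $X$ and $X'$ exchanged.

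It follows that $\langle Pf,\tau^j\rangle=\langle f,Q\tau^j\rangle=0$ for $j\ge0$. So $Pf\in X_+$, and likewise $Qf\in X_-$. The identity also gives $\langle X_\pm,X'_\pm\rangle=0$. Since $\tau^{\pm1}X_\pm\subset X_\pm$, the assertion on products follows. Finally, $cS-Sc$ has finite rank when $c$ is a Laurent polynomial. ∎

For $a\in L^\infty$ we have
$$aP+Q=(PaP+Q)(I+QaP),\tag{1}$$
and the last factor is invertible. So $aP+Q$ and $T(a)$ have the same defect numbers, and one has closed range exactly when the other does.

If $c\in C(\Gamma)$ has no zeros, then $T(c)$ is Fredholm of index $-\operatorname{wind}c$. Indeed, $T(1/c)$ inverts it modulo compact operators, $c$ is homotopic to a power of $\tau$, and $T(\tau^{-1})$ is onto with kernel $\mathbb C$.

Now fix $t$, and put $v_+(z)=z-t$ and $v_-(z)=1-t/z$. Choose continuous branches $\theta^\pm$ of $\arg v_\pm$ on the simply connected sets $\overline{D_\pm}\setminus\{t\}$. They define the powers $v_\pm^\gamma$. On $\Gamma\setminus\{t\}$, the difference $\theta^+-\theta^-$ is a branch of $\arg\tau$. Its variation is at most $|\Gamma|/\operatorname{dist}(0,\Gamma)$, so we can choose the branches to make it bounded uniformly in $t$.

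Since $\Gamma$ is connected and Carleson,
$$r_k/2\le|\Gamma_k|\le Cr_k.$$
In particular $|\tau-t|^{-1}\notin L^1$. The next lemma is essentially [BK, Theorem 1.18].

**Lemma 2.** *The oscillation of $\theta^+$ on $\Gamma_k\cup\Gamma_{k+1}$ is bounded uniformly in $k$. Also $|\theta^\pm(z)|\le C(1+\log^+|z-t|^{-1})$ on $\overline{D_\pm}\setminus\{t\}$.*

*Proof.* It suffices to consider large $k$. By the coarea inequality and the Carleson condition, there are radii $s_1\in(r_{k+3},r_{k+2})$ and $s_2\in(r_k,r_{k-1})$ such that each circle $|z-t|=s_i$ meets $\Gamma$ in $O(1)$ points.

Consecutive intersection points on one circle are joined by a circular arc lying in $\overline{D_+}$ or in $\overline{D_-}$. Along that arc $\theta^+$ or $\theta^-$, respectively, changes by $O(1)$. Hence $\theta^+$ has oscillation $O(1)$ on the intersection of $\Gamma$ with each circle.

Along a subarc of $\Gamma$ in the annulus $s_1\le|z-t|\le s_2$, the function $\theta^+$ changes by at most $Cs_2/s_1=O(1)$. One such subarc joins the two circles. Every point of $\Gamma_k\cup\Gamma_{k+1}$ is joined to one of the circles by such a subarc. This proves the first claim.

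Summing over $k$ gives the second claim on $\Gamma$. A point of $D_\pm$ near $t$ can be joined to $\Gamma$ within $\overline{D_\pm}$ along a circle centred at $t$, which gives the claim in general. ∎

Thus another choice of the $\theta_k$ only conjugates the shifts by a bounded invertible diagonal operator. Also, for $s$ in a sector $\operatorname{Re}s>C|\operatorname{Im}s|$, the functions $v_\pm^s$ belong to $\mathcal A_\pm$ and are bounded locally uniformly in $s$.

**Lemma 3.** *Let $\mathcal N_\pm$ be the set of $f$ such that $v_\pm^nf\in L^1_\pm$ for some integer $n\ge0$. Then:*

1. *$v_\pm^\gamma\mathcal N_\pm\subset\mathcal N_\pm$ for every $\gamma\in\mathbb C$.*
2. *$\mathcal N_\pm\cap L^1=L^1_\pm$.*
3. *Every element of $\mathcal N_+\cap\mathcal N_-$ is a finite sum $\sum_{j\ge1}c_j(\tau-t)^{-j}$.*

*Proof.* (1) We have $v_\pm^{m+\gamma}\in\mathcal A_\pm$ for large integers $m$.

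(2) Let $f\in L^1$, $v_+^nf\in L^1_+$ and $j\ge0$. The function $s\mapsto\langle fv_+^s,\tau^j\rangle$ is analytic in the sector and vanishes for real $s>n$. So it vanishes for all $s>0$. Letting $s\downarrow0$ gives $\langle f,\tau^j\rangle=0$. The other sign is treated in the same way.

(3) For large $n$, the function $F=v_+^nf$ satisfies $F\in L^1_+$ and $\tau^{-n}F\in L^1_-$. So $\langle F,\tau^j\rangle=0$ unless $-n\le j\le-1$. Hence $F$ is a polynomial of degree less than $n$. ∎

## 3. Random signs: proof of Theorem C

**Lemma 4.** *Let $K$ be a linear map from $\mathcal D$, or from $X$, into $X$, with $\|Kf\|_X\le C_0\|f\|_X$. Then, for $f$ in its domain,*
$$\Big\|\Big(\sum_k|K(\chi_kf)|^2\Big)^{1/2}\Big\|_X\le2C_0\|f\|_X.$$

*Proof.* Let $\varepsilon_k$ be independent random signs. Khintchine's inequality gives, pointwise,
$$\Big(\sum_{k\le n}|K(\chi_kf)|^2\Big)^{1/2}\le2\,\mathbb E\Big|K\Big(f\sum_{k\le n}\varepsilon_k\chi_k\Big)\Big|.$$
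Take norms, and let $n\to\infty$ using the Fatou property. ∎

Fix $\gamma$ and put $y=\operatorname{Im}\gamma$ and $w_k=2^{-k\operatorname{Re}\gamma}e^{-y\theta_k}$. By Lemma 2, $w_{k+1}\asymp w_k$ and $Jw\asymp\varphi_\gamma$. So in (a) and (c) we may replace $\varphi_\gamma$ by $Jw$. Define
$$Kf=Jw\cdot S(f/Jw),\qquad (Mf)_k=\frac1{|\Gamma_k|}\int_{\Gamma_k}|f|\,|d\tau|.$$
Put $W_1=2^{-\operatorname{Re}\gamma}U_y$ and $W_2=2^{\operatorname{Re}\gamma-1}V_y$. Then
$$(W_1^mx)_j=\frac{w_j}{w_{j-m}}x_{j-m},\qquad(W_2^mx)_j=2^{-m}\frac{w_j}{w_{j+m}}x_{j+m},$$
where the first expression is $0$ for $j<m$. Condition (b) says exactly that $\rho(W_1)<1$ and $\rho(W_2)<1$.

**Step 1: (a) gives a square function bound.** Write $d\tau=u(\tau)|d\tau|$, and define the unimodular functions
$$\eta_1=\bar u\,\frac{\tau-t}{|\tau-t|},\qquad\eta_2=\bar u.$$
We use the fact that $\operatorname{Re}\frac1{1-\zeta}>\frac12$ for $|\zeta|<1$. Let $0\le h\in\mathcal D$. For $j>k$ and a.e. $z\in\Gamma_j$,
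$$\pi|S(\eta_1h\chi_k)(z)|\ge\int_{\Gamma_k}\operatorname{Re}\frac{\tau-t}{\tau-z}\cdot\frac{h(\tau)}{|\tau-t|}\,|d\tau|\ge\frac14(Mh)_k.$$
For $j<k$ and a.e. $z\in\Gamma_j$,
$$\pi|S(\eta_2h\chi_k)(z)|\ge\frac1{|z-t|}\int_{\Gamma_k}\operatorname{Re}\frac{z-t}{z-\tau}\cdot h(\tau)\,|d\tau|\ge\frac{2^{j-k}}4(Mh)_k.$$

Define, coordinatewise,
$$G_ix=\Big(\sum_{m\ge1}|W_i^mx|^2\Big)^{1/2},\qquad i=1,2.$$
On $\Gamma_j$ we have $K(\chi_kf)=(w_j/w_k)S(\chi_kf)$. So the two estimates give
$$J(G_iMh)\le4\pi\Big(\sum_k|K(\chi_k\eta_ih)|^2\Big)^{1/2}.$$
If (a) holds, Lemma 4 and the Fatou property yield
$$\|G_iMf\|_E\le C_1\|f\|_X\qquad(f\in X,\ i=1,2).\tag{2}$$

**Step 2: the bound improves itself.** Take $f=Jx$ in (2). Then $\|G_ix\|_E\le C_1\|x\|_E$, and in particular $W_i$ is bounded. Since $W_i$ is a shift with positive weights,
$$W_i^lG_ix=\Big(\sum_{m\ge1}|W_i^{l+m}x|^2\Big)^{1/2}.$$
Summing the squares over $l\ge1$ gives
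$$G_iG_ix=\Big(\sum_{n\ge2}(n-1)|W_i^nx|^2\Big)^{1/2}.$$
Therefore $\|W_i^n\|\le C_1^2/\sqrt{n-1}$, which is less than $1$ for large $n$. So $\rho(W_i)<1$. This proves (a)⇒(b).

**Step 3: properties of the shifts.** Condition (a) holds for $\gamma=0$. Hence $U_0$ and $V_0$ are bounded and $0\in N_t$. Since $Mf=V_0U_0Mf$, inequality (2) also gives
$$\|Mf\|_E\le C\|f\|_X.\tag{3}$$
By Lemma 2, all the $U_y$ and $V_y$ are bounded. From $V_y^nU_y^n=I$ we get $\rho(U_y)\rho(V_y)\ge1$. So $\alpha_t$ and $\beta_t$ are finite, and $\alpha_t\le\beta_t$.

If $y=(1-s)y_0+sy_1$ with $0<s<1$, and $x\ge0$, then
$$U_y^nx=(U_{y_0}^nx)^{1-s}(U_{y_1}^nx)^s.$$
Hölder's inequality in the lattice $E$ shows that $\log\|U_y^n\|$ is convex in $y$. Hence $\alpha_t$ is concave. In the same way $\beta_t$ is convex.

**Step 4: (b)⇒(c).** Assume (b). Then $H=\sum_{m\ge0}(W_1^m+W_2^m)$ is bounded on $E$. With $e_0=(1,0,0,\dots)$ we have $w=w_0\sum_mW_1^me_0\in E$, so $Jw\in X$. Also
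$$\int_\Gamma\frac{|f|}{Jw}\,|d\tau|\le C\sum_m(W_2^mMf)_0\le C'\|f\|_X.$$
Thus $L^\infty\subset X(Jw)\subset L^1$.

If $z\in\Gamma_j$, $\tau\in\Gamma_k$ and $|j-k|\ge2$, then $|\tau-z|\ge\frac14\max(r_j,r_k)$. Estimating these parts of the integral by absolute values, we obtain for $f\in X$
$$|Kf|\le C\,J(HMf)+C\sum_j\chi_j\sum_{|k-j|\le1}|S(\chi_kf)|.\tag{4}$$
By (3), the first term has norm at most $C\|f\|_X$. So does the second, by Lemma 4 applied to $S$. This proves (c). The implication (c)⇒(a) is immediate. ∎

We record two consequences. Since $X(\varphi_\gamma)'=X'(\varphi_{-\gamma})$, Theorem C and Lemma 1 give
$$N_t(X')=-N_t(X).\tag{5}$$
Next,
$$e^{-2\pi i\gamma}\notin\Sigma_t\iff\gamma\in N_t+\mathbb Z,\tag{6}$$
because both sides say that the interval $\operatorname{Re}\gamma+[\alpha_t(y),\beta_t(y)]$ contains no integer. The integer translates of $N_t$ are disjoint, since $\alpha_t\le\beta_t$.

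## 4. A single jump

Let $g_{t,\gamma}=v_-^\gamma/v_+^\gamma$. This is a branch of $\tau^{-\gamma}$ that is continuous on $\Gamma\setminus\{t\}$, and
$$g_{t,\gamma}(t-0)/g_{t,\gamma}(t+0)=e^{-2\pi i\gamma}.$$
Note that $|v_\pm^\gamma|\asymp\varphi_\gamma$ on $\Gamma$. Put $R_\gamma=g_{t,\gamma}P+Q$. We write $\equiv$ for equality modulo compact operators.

**Proposition 5.** *If $\gamma-k\in N_t$ for an integer $k$, then $R_\gamma$ is Fredholm of index $k$. If there is no such integer, the range of $R_\gamma$ is not closed.*

*Proof.* **The kernel.** Let $n(\gamma)$ be the largest integer $n$ with $\varphi_{\gamma-n}\in X$. It exists because, by Lemma 2, $\varphi_\gamma$ lies between constant multiples of two powers of $|\tau-t|$.

Suppose $R_\gamma f=0$. Then
$$\psi:=v_+^{-\gamma}Pf=-v_-^{-\gamma}Qf$$
belongs to $\mathcal N_+\cap\mathcal N_-$, and it determines $f$. If $\psi\neq0$, Lemma 3 gives $\psi=\sum_{j=1}^nc_j(\tau-t)^{-j}$ with $c_n\ne0$. Then $\varphi_{\gamma-n}\le C|Pf|$ near $t$, so $n\le n(\gamma)$. Therefore
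$$\dim\ker R_\gamma\le\max(n(\gamma),0).\tag{7}$$

**The inversion formula.** For $h\in X$ put $\tilde h=v_-^{-\gamma}h$. Suppose that $\tilde h\in L^1$, $P\tilde h\in L^1_+$ and $Q\tilde h\in L^1_-$. Suppose also that
$$f_+=v_+^\gamma P\tilde h,\qquad f_-=v_-^\gamma Q\tilde h$$
belong to $X$. By Lemma 3, $f_\pm\in X_\pm$. Hence
$$R_\gamma(f_++f_-)=v_-^\gamma(P\tilde h+Q\tilde h)=h.\tag{8}$$

**Sufficiency.** Let $\gamma\in N_t$. The space $X(\varphi_\gamma)$ is admissible, so Lemma 1 applied to it shows that (8) is available for every $h\in X$. Thus $R_\gamma$ is onto.

Since $\varphi_{-\gamma}\in X'$ and $|\tau-t|^{-1}\notin L^1$, we have $\varphi_{\gamma-1}\notin X$. By (7), $R_\gamma$ is injective, hence invertible. The case of general $k$ follows from (1) and
$$T(g_{t,\gamma+k})\equiv T(\tau^{-k})T(g_{t,\gamma}).\tag{9}$$

**Necessity.** Suppose $R_\gamma$ has closed range. By (7) it is upper semi-Fredholm, and by (9) so is every $R_{\gamma+k}$. We may therefore shift $\gamma$ by an integer so that $n(\gamma)=0$. Then $\varphi_\gamma\in X$. Also $R_\gamma$ is injective with closed range, hence bounded below.

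Let $h\in\mathcal D$. Then $\tilde h\in\mathcal D$, so $P\tilde h\in X_+$ and $Q\tilde h\in X_-$, and both functions are bounded near $t$. Since $\varphi_\gamma\in X$ and $\varphi_\gamma$ is bounded away from $t$, it follows that $f_\pm\in X$. By (8),
$$\|v_+^\gamma P(v_-^{-\gamma}h)\|_X\le\|P\|\,\|f_++f_-\|_X\le C\|h\|_X.$$
Since $S=2P-I$ and $|v_\pm^\gamma|\asymp\varphi_\gamma$, condition (a) of Theorem C holds. So $\gamma\in N_t$. ∎

## 5. Proof of Theorem A

We first note that if $g=g_{t,\gamma}$ and $b\in L^\infty$ is continuous at $t$, then
$$T(bg)\equiv T(b)T(g)\equiv T(g)T(b).\tag{10}$$
The two differences are $PbQgP$ and $PgQbP$. After subtracting a constant and approximating uniformly, we may assume that $b$ vanishes near $t$. Choose $c\in C(\Gamma)$ vanishing near $t$ with $cb=b$. Then $cg$ is continuous, so Lemma 1 gives $PbQgP\equiv PbQcgP\equiv0$. The other difference is handled in the same way.

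Condition 3 says that, for every $t$, we have $a(t\pm0)\ne0$ and $a(t-0)/a(t+0)\notin\Sigma_t$. By (6), this gives the existence and uniqueness of $\gamma_t$. The implication 1⇒2 is trivial.

**2⇒3.** Let $T(a)$ be semi-Fredholm, and suppose first that $a(t\pm0)\ne0$. Write $a=bg_{t,\gamma}$ with $b$ continuous at $t$. By (10), $T(g_{t,\gamma})$ is semi-Fredholm. Proposition 5 and (6) give $a(t-0)/a(t+0)\notin\Sigma_t$.

Now suppose that a one-sided limit of $a$ at $t$ vanishes. The set $\Sigma_t$ contains points of every positive modulus. So $a$ is a uniform limit of functions in $PC$ whose limits at $t$ are nonzero and have ratio in $\Sigma_t$. Their Toeplitz operators are not semi-Fredholm. This is impossible, because the set of semi-Fredholm operators is open.

**3⇒1, and the index.** There is $\delta_0>0$ such that $\|g_{t,\gamma}-1\|_\infty\|P\|<1$ for all $t$ and all $|\gamma|<\delta_0$. For such $\gamma$ the operator $R_\gamma$ is invertible, so $\gamma\in N_t$ by Proposition 5.

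Under condition 3 we have $1/a\in PC$. Only finitely many jumps of $a$ exceed a given size, so the set $F=\{t:|\gamma_t|\ge\delta\}$ is finite for each $\delta>0$. In particular $a^\#$ is a continuous closed curve.

Put $b=a/\prod_{t\in F}g_{t,\gamma_t}$. This function is continuous at the points of $F$, and all its jump ratios are $1+O(\delta)$. Each $t\in\Gamma$ therefore has a neighbourhood on which $b(t+0)/b=1+O(\delta)$. A partition of unity gives $c\in C(\Gamma)$ with $c/b=1+O(\delta)$ on $\Gamma$.

Let $d=b/c$. For small $\delta$, the function $c$ has no zeros and $T(d)$ is invertible. By (10),
$$T(a)\equiv T(c)T(d)\prod_{t\in F}T(g_{t,\gamma_t}).$$
So $T(a)$ is Fredholm of index $-\operatorname{wind}c$.

The curve $d^\#$ stays near $1$. Along $g_{t,\gamma_t}^\#$ the logarithm changes by $-2\pi i\gamma_t+2\pi i\gamma_t=0$. Hence $\operatorname{wind}a^\#=\operatorname{wind}c$.

**Kernel and cokernel.** We adapt Coburn's argument so as to avoid the dual space $X^*$. By (5), $1/a$ satisfies condition 3 for $X'$, with exponents $-\gamma_t$. So $T(a)$ on $X_+$ and $T(1/a)$ on $X'_+$ are Fredholm with opposite indices. Let $n,n'$ be the dimensions of their kernels and $m,m'$ those of their cokernels.

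If $0\ne h\in\ker T(1/a)$, then $h/a\in X'_-$. The functional $\langle\cdot,h/a\rangle$ is nonzero on $X_+$, because $h/a\notin L^1_+$. It annihilates the range of $T(a)$, since
$$\langle P(af),h/a\rangle=\langle f,h\rangle=0\qquad(f\in X_+).$$
Thus $m\ge n'$, and symmetrically $m'\ge n$. Since $n-m=m'-n'$, we get $m=n'$.

Finally, let $f\in\ker T(a)$ and $h\in\ker T(1/a)$. Then $fh=(af)(h/a)\in L^1_+\cap L^1_-=\{0\}$. By the Lusin–Privalov theorem, $f=0$ or $h=0$. So $n=0$ or $m=0$. ∎

## 6. Proof of Theorem B

We use two published results.

**Allan–Douglas principle** [BSi, Theorem 1.35]. Let $Z$ be a closed unital central subalgebra of a Banach algebra $B$. For a maximal ideal $\omega$ of $Z$, let $I_\omega$ be the closed ideal of $B$ that it generates. An element of $B$ is invertible if and only if it is invertible modulo every $I_\omega$.

**Two projections theorem** ([FRS, GK93]; see [BK, §8.3]). Let a unital Banach algebra $B$ contain a unital copy $\mathcal C$ of $\mathbb C^{N\times N}$ and idempotents $p,q$ that commute with $\mathcal C$. Put
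$$x=pqp+(1-p)(1-q)(1-p),$$
and suppose that $0$ and $1$ are cluster points of $\operatorname{sp}_Bx$. Then for each $\mu\in\operatorname{sp}_Bx$ the assignment
$$c\mapsto\begin{pmatrix}c&0\\0&c\end{pmatrix},\qquad p\mapsto\begin{pmatrix}I&0\\0&0\end{pmatrix},\qquad q\mapsto\begin{pmatrix}\mu I&\sqrt{\mu(1-\mu)}\,I\\\sqrt{\mu(1-\mu)}\,I&(1-\mu)I\end{pmatrix}$$
extends to a continuous homomorphism of the closed algebra generated by $\mathcal C,p,q$. An element of that algebra is invertible in $B$ if and only if all its images are invertible.

Let $B$ be the commutant of the continuous scalar functions in the Calkin algebra of $X^N$. It is inverse closed, and by Lemma 1 it contains the image of $\mathfrak A$.

Multiplication by $c\in C(\Gamma)$ is Fredholm only if $c$ has no zeros, since otherwise it is a norm limit of operators with infinite-dimensional kernel. So $C(\Gamma)$ embeds isometrically in the centre of $B$, and we obtain local algebras $B_t=B/I_t$ for $t\in\Gamma$. Each $B_t$ is nonzero, because $\tau-t$ is not invertible in $B$ but is invertible in $B_s$ for all $s\ne t$.

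Let $p\in B_t$ be the image of $P$, and let $q$ be the image of the indicator of a short arc starting at $t$. A matrix function $a$ has image $a^+q+a^-(1-q)$. The points $0$ and $1$ are cluster points of $\mathcal L_t$, as one sees by letting $y\to\mp\infty$. So it remains only to prove that $\operatorname{sp}_{B_t}x=\mathcal L_t$.

Let $b\in PC$ be scalar with $b(t\pm0)\ne0$. Then $bP+Q$ has the same image in $B_t$ as some operator $cg_{t,\gamma}P+Q$ with $c$ a nonzero constant. The latter is invertible in $B_s$ for all $s\ne t$. By Theorem A and the local principle,
$$bp+(1-p)\text{ is invertible in }B_t\iff b(t-0)/b(t+0)\notin\Sigma_t.$$

For $\lambda\ne0,1$ we have
$$x-\lambda=p(q-\lambda)p+(1-p)(1-q-\lambda)(1-p).$$
Apply (1), and also (1) with $P$ and $Q$ exchanged. This shows that $x-\lambda$ is invertible exactly when both
$$(q-\lambda)p+(1-p)\qquad\text{and}\qquad(1-q-\lambda)^{-1}p+(1-p)$$
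are invertible. Both coefficients have jump ratio $\lambda/(\lambda-1)$. So $\lambda\in\operatorname{sp}x$ if and only if $\lambda\in\mathcal L_t$. The spectrum is closed, so it contains $0$ and $1$ as well. ∎

## 7. Computing the leaves

### Rearrangement invariant spaces

Let $X$ be r.i., with representation space $\bar X$ on $(0,1)$. Put $D_sf(u)=f(u/s)$, where $f$ is extended by zero. The Boyd indices $\underline\alpha$ and $\overline\alpha$ are the limits of $\log\|D_s\|/\log s$ as $s\to0$ and as $s\to\infty$. If $0<\underline\alpha\le\overline\alpha<1$, then $X$ is admissible on every Carleson curve, by the theorems of David and Boyd.

**Corollary 6.** *Let $X$ be admissible and r.i. If $\arg(\tau-t)=-\delta\log|\tau-t|+O(1)$, then*
$$\alpha_t(y)=\underline\alpha+\delta y,\qquad\beta_t(y)=\overline\alpha+\delta y.$$
*In particular, on a piecewise smooth curve, $aP+Q$ is Fredholm if and only if, for all $t$,*
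$$a(t\pm0)\ne0\qquad\text{and}\qquad\frac1{2\pi}\arg\frac{a(t-0)}{a(t+0)}\notin[\underline\alpha,\overline\alpha]+\mathbb Z.$$

*Proof.* Put $\bar Jx=\sum x_k\chi_{(2^{-k-1},2^{-k})}$. Since $|\Gamma_k|\asymp2^{-k}$ and dilations are bounded, $\|x\|_E\asymp\|\bar Jx\|_{\bar X}$. Also
$$\bar JU_0^n=D_{2^{-n}}\bar J,\qquad\bar JV_0^n=D_{2^n}\bar J.$$
The norm of $D_s$ can be computed on nonnegative decreasing functions $f$. For such $f$, the sequence $x_k=f(2^{-k-1})$ satisfies $f\le\bar Jx\le D_2f$. Hence $\|U_0^n\|\asymp\|D_{2^{-n}}\|$ and $\|V_0^n\|\asymp\|D_{2^n}\|$. Finally, $U_y$ is similar to $2^{-\delta y}U_0$, and $V_y$ is similar to $2^{\delta y}V_0$. ∎

As a by-product we obtain the spectrum of the finite Hilbert transform $S_{(-1,1)}$, which is $T/i$ in the notation of [COR1]. It was known for $L^p$ [Wi], and for r.i. spaces under extra hypotheses such as equality of the Boyd indices [COR3].

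**Corollary 7.** *Let $X_0$ be any r.i. space on $(-1,1)$ with $0<\underline\alpha\le\overline\alpha<1$. Put $m=\min(\underline\alpha,1-\overline\alpha)$ and $\omega(\lambda)=\frac1{2\pi}\arg\frac{\lambda+1}{\lambda-1}\in[0,1)$. On $X_0$,*
$$\operatorname{sp}_{\rm ess}S_{(-1,1)}=\{\pm1\}\cup\{\lambda:\omega(\lambda)\in[\underline\alpha,\overline\alpha]\cup[1-\overline\alpha,1-\underline\alpha]\},$$
$$\operatorname{sp}S_{(-1,1)}=\{\pm1\}\cup\{\lambda:m\le\omega(\lambda)\le1-m\}.$$

*Proof.* Let $\Gamma$ bound the upper half of the unit disc; the position of the origin is immaterial in Theorem A. Let $X$ be the r.i. space on $\Gamma$ with the same representation space as $X_0$. Its restriction to $(-1,1)$ is $X_0$, with an equivalent norm.

For $\lambda\ne\pm1$, let $a=(\lambda-1)/(\lambda+1)$ on $(-1,1)$ and $a=1$ elsewhere. With respect to this splitting of $\Gamma$, the operator $aP+Q$ is triangular, with diagonal entries $(\lambda-S_{(-1,1)})/(\lambda+1)$ and $I$. Corollary 6 gives the essential spectrum, which contains $\pm1$ because it is closed.

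Off the essential spectrum, the index is $-(\gamma_{-1}+\gamma_1)$, where
$$\operatorname{Re}\gamma_{-1}=\begin{cases}-\omega,&\omega<\underline\alpha,\\1-\omega,&\omega>\overline\alpha,\end{cases}\qquad\operatorname{Re}\gamma_1=\begin{cases}\omega,&\omega<1-\overline\alpha,\\\omega-1,&\omega>1-\underline\alpha.\end{cases}$$
It vanishes exactly when $\omega\notin[m,1-m]$. By Theorem A, index zero implies invertibility. ∎

### Weighted variable Lebesgue spaces

Let $1\le p(\cdot)\le p_+<\infty$ and $\|f\|_X=\|f\varpi\|_{L^{p(\cdot)}}$, where $\varpi$ is any weight for which $X$ is admissible. Assume that
$$\operatorname*{osc}_{\Gamma_k\cup\Gamma_{k+1}}p=O(1/k).\tag{11}$$
Every log-Hölder exponent satisfies (11), but (11) does not force $p$ to be continuous at $t$.

**Corollary 8.** *Put $\nu_k=e^{-y\theta_k}\|\varpi\chi_k\|_{L^{p(\cdot)}}$. Under (11),*
$$\alpha_t(y)=\lim_{n\to\infty}\frac1n\inf_k\log_2\frac{\nu_k}{\nu_{k+n}},\qquad\beta_t(y)=\lim_{n\to\infty}\frac1n\sup_k\log_2\frac{\nu_k}{\nu_{k+n}}.$$

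*Proof.* For $0\le s\le1$ and $p,q\ge1$, splitting at $s=(k+2)^{-2}$ gives
$$s^p\le(k+2)^{2|p-q|}s^q+(k+2)^{-2}.\tag{12}$$
Let $p_k$ and $\bar p_k$ be the essential infimum and supremum of $p$ on $\Gamma_k$. Let $\ell$ be the sequence space with modular $\sum|s_k|^{p_k}$.

If $s_k=\|f\chi_k\|_X\le1$, then
$$s_k^{\bar p_k}\le\int_{\Gamma_k}|f\varpi|^{p}\,|d\tau|\le s_k^{p_k}.$$
By (11) and (12), it follows that
$$\|f\|_X\asymp\big\|(\|f\chi_k\|_X)_k\big\|_\ell.\tag{13}$$

For $n\ge2$ and $k\ge n^2$ we have $|p_{k\pm n}-p_k|\le C/\sqrt k$. By (12), the unweighted shifts by $\pm n$ are bounded in $\ell$, uniformly in $n$, on sequences supported in $\{k\ge n^2\}$. The other coordinates contribute at most $n^2$ to the norm. Therefore
$$\sup_k\frac{\nu_{k+n}}{\nu_k}\le\|U_y^n\|\le Cn^2\sup_k\frac{\nu_{k+n}}{\nu_k}.$$
The same holds for $V_y^n$ with the reciprocal ratios. Take $n$-th roots. ∎

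### Two examples

In both examples $\Gamma$ is the unit circle and $t=1$, so $\alpha_t$ and $\beta_t$ are constants. The computation of these constants does not use admissibility. We check admissibility afterwards by (4) with $\gamma=0$. For this it suffices to know (3), the boundedness of the last term of (4), and $0<\alpha_t\le\beta_t<1$.

**Example 9: a horn wider than the range of the exponent.** Consider an exponent of the type introduced by Lerner [Le],
$$\frac1{p(\tau)}=\frac12+\varepsilon\sin\log\log\frac{10}{|\tau-1|},\qquad0<\sqrt2\,\varepsilon<\frac12,$$
with no weight. Condition (11) holds. Moreover $-\log_2\|\chi_k\|_X=\psi(k)+O(1)$, where $\psi(s)=s/2+\varepsilon s\sin(\log s+\log\log2)$. We have
$$\psi'(s)=\tfrac12+\sqrt2\,\varepsilon\sin(\log s+\log\log2+\pi/4),\qquad\psi''(s)\to0.$$
So the formulas of Corollary 8 give
$$[\alpha_t,\beta_t]=[\tfrac12-\sqrt2\,\varepsilon,\ \tfrac12+\sqrt2\,\varepsilon].$$
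This interval is strictly larger than the range of $1/p$.

For admissibility, (3) follows from (13) and $\|\chi_k\|_X\|\chi_k\|_{X'}\asymp|\Gamma_k|$. On any three consecutive sets $\Gamma_k$, the exponent agrees with one of oscillation $O(1/k)$ and Lipschitz constant $O(2^k/k)$. These exponents are uniformly log-Hölder, so $S$ is uniformly bounded on the corresponding spaces [DHHR, §6.3]. Together with (13), this bounds the last term of (4).

**Example 10: characteristic functions of arcs do not determine the leaf.** Split the nonnegative integers into consecutive blocks of length $2n2^n$, $n\ge1$. Split the $n$-th block by position modulo $2n$ into classes $B_{n,i}$, $0\le i<2n$, each with $2^n$ elements. Put
$$\frac1{p_{n,i}}=\frac12-\frac{\min(i,2n-i)}{4n},\qquad\ell=\Big(\bigoplus_{n,i}\ell^{p_{n,i}}(B_{n,i})\Big)_{\ell^2},\qquad\|f\|_X=\big\|(\|f\chi_k\|_{L^2})_k\big\|_\ell.$$
The space $X$ is reflexive. Since $\ell^1\subset\ell\subset\ell^\infty$, we have $\|\chi_I\|_X\asymp\|\chi_I\|_{X'}\asymp|I|^{1/2}$ for every arc $I$, exactly as in $L^2$.

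A shift by one place changes $1/p_{n,i}$ by $1/(4n)$, and the coordinates with exponent $2$ can be regrouped freely. So both unweighted shifts have norm at most $2^{1/4}$ on $\ell$. Testing their $n$-th powers on the indicator of $B_{n,n}$ shows that both spectral radii equal $2^{1/4}$. Since $\|x\|_E\asymp\|(2^{-k/2}x_k)\|_\ell$, we get
$$\alpha_t=\tfrac14,\qquad\beta_t=\tfrac34.$$
Inequality (3) and the bound for the last term of (4) follow from the corresponding bounds in $L^2$. So $X$ is admissible. Its leaf at $1$ has interior points, whereas the leaf of $L^2$ is the segment $[0,1]$.
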